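\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\hP}{\widehat{\mathbf P}}
\newcommand{\hE}{\widehat{\mathbf E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H_q}
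\newcommand{\cW}{\mathcal W}
\newcommand{\sh}{\mathsf S}
\newcommand{\one}{\mathbf 1}

\title[A short proof of critical persistence]{A short proof of the phase transition\protect\\ and critical persistence for superprocesses\protect\\ in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Xiong and Xu recently determined the long-time behaviour of super-Brownian motion on $\R^d$, $d\ge3$, started from Lebesgue measure in a Gaussian environment that is white in time with spatial covariance $\kappa(1+|x-y|^2)^{-\alpha/2}$, $\alpha>2$. The process persists up to and including a threshold $\kappa_c\in(0,\infty)$, and above $\kappa_c$ it leaves every compact set after a time with an exponential tail. We give a short proof of this theorem. Localization of the associated Brownian polymer comes from optional stopping of one quadratic form, and exponential decay comes from a counting argument. Weak disorder at and slightly beyond the second-moment threshold is reduced to computing the mean of a double stochastic integral. No result on disordered pinning, renewal decomposition or local limit theorem is needed.
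\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Mytnik~\cite{Myt96} introduced super-Brownian motion in a random environment as a limit of branching systems whose offspring means fluctuate in space and time. We fix $d\ge3$ and $\alpha>2$, take the environment to be white in time with spatial covariance
\[
 \kappa q(x-y),\qquad q(x)=(1+|x|^2)^{-\alpha/2},
\]
and start the process $X$ from Lebesgue measure $m$. The process \emph{persists} if the law of $X_t$ converges to a law with mean measure $m$. It suffers \emph{local extinction} if every compact set is almost surely empty at all large times.

Mytnik and Xiong~\cite{MX} proved extinction results for slowly decaying covariances and conjectured persistence for $\alpha>2$ and small $\kappa$. Chen, Ren and Zhao~\cite{CRZ} confirmed the conjecture, proved local extinction for large $\kappa$, and asked whether the two behaviours form a dichotomy. Hong, Xiong and Xu~\cite{HXX} settled the question for the family above: there is one threshold $\kappa_c$, and persistence holds at $\kappa_c$. The theorems of the present paper are theirs. Our contribution is a simpler proof.

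The problem is governed by the martingale $Z^\kappa$ of the Brownian polymer of Rovira and Tindel~\cite{RT}; see also Lacoin~\cite{Lacoin}. One has to show that $Z^\kappa$ decays exponentially whenever it is not uniformly integrable. For lattice polymers this is the theorem of Junk and Lacoin~\cite{JL,JL2}. Their proof, and its continuous version in~\cite{HXX}, has two parts. The first treats $\kappa$ above the second-moment threshold $b_*$. The second shows that weak disorder holds at $b_*$. In~\cite{HXX} the first part uses an excursion analysis of the normalized endpoint measure, supremum estimates in the starting point, and a fractional-moment criterion. The second uses a rank-one splitting of a Feynman--Kac kernel, a local limit theorem with a perturbation estimate, Kahane's inequality, and the theorems of Berger and Lacoin~\cite{BL} and Mourrat~\cite{Mourrat} on disordered pinning. We keep the two parts and prove each by a direct argument.

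In the first part we follow the plan of Junk and Lacoin: localize the mass when the partition function reaches a high level, repeat this event, and look for it along the size-biased path. Quadratic forms of the endpoint measure were used for localization in~\cite{CH,JL}, and our kernel is a variant of the auxiliary function of~\cite[Section~4]{HXX}. The simplification is to leave the measure unnormalized. The form is then a supermartingale, and a single optional stopping gives localization. A count of space--time paths, of the kind used for greedy lattice animals~\cite{CGGK}, then gives exponential decay in one step. The same count shows that strong disorder is an open condition and that $\kappa_c<\infty$.

In the second part we use size-biasing as in Birkner~\cite{Birkner} and look only at the noise along the size-biased path, as in~\cite[Section~6]{HXX}. We then run a truncated second-moment argument, in the style of~\cite{Berestycki}. The truncation is built from the quadratic statistic that Giacomin, Lacoin and Toninelli~\cite{GLT} introduced for marginal pinning. The simplification is that only the \emph{mean} of this statistic is needed, because we differentiate a moment at exponent zero. That device goes back to Kahane and Peyri\`ere~\cite{KP}; see~\cite{CV,CdH} for related entropy criteria. One computation covers all $d\ge3$.

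\section{Preliminaries and main results}\label{sec:main}

We write $\mu(f)=\int f\,d\mu$, $Q=[0,1)^d$ and $Q_z=z+Q$. The heat kernel of $\frac12\Delta$ is $p_t$. Under $E_x$, $B$ is a standard Brownian motion started at $x$. The space of Radon measures carries the vague topology. Constants $c,C\in(0,\infty)$ may change from line to line and may depend on $d,\alpha,\kappa$.

Let $\cH$ be the Hilbert space spanned by vectors $e_x$, $x\in\R^d$, with $\langle e_x,e_y\rangle=q(x-y)$. Under $\Pp$, let $\cW$ be a cylindrical Brownian motion on $\cH$ with filtration $(\cF_t)$, and put $W(t,x)=\cW_t(e_x)$. For a continuous path $B$ and a finite measure $\nu$, define
\begin{gather*}
 \cE_t(B)=\exp\Bigl\{\sqrt\kappa\int_0^tW(ds,B_s)-\frac{\kappa t}2\Bigr\},\\
 M_t^\nu(dy)=\int\nu(dx)\,E_x[\cE_t(B);B_t\in dy],\qquad Z_t^\nu=M_t^\nu(\R^d).
\end{gather*}
We abbreviate $Z_t(x)=Z_t^{\delta_x}$, $Z_t=Z_t(0)$ and $M_t=M_t^{\delta_0}$, and write $Z_t^\kappa$ when the parameter matters. Each $Z^\nu$ is a continuous positive martingale. For two fixed paths,
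\begin{equation}\label{eq:replica}
 \E[\cE_t(B)\cE_t(B')]=\exp\Bigl\{\kappa\int_0^tq(B_s-B'_s)\,ds\Bigr\}\le e^{\kappa t}.
\end{equation}
\emph{Weak disorder} means that $(Z_t)_{t\ge0}$ is uniformly integrable, or equivalently that $\E Z_\infty=1$.

Let $\Pp_\mu$ be the annealed law of the superprocess started from $\mu$. Only restrictions of $m$ to Borel sets occur as initial measures. We use the following facts from the construction of the process; see \cite[Theorem~3.1]{Myt96}, \cite[Section~2]{MX} and \cite[Proposition~4.1 and Appendix~A]{CRZ}.
\begin{enumerate}
\item[(F1)] The paths are vaguely continuous, and $\E_\mu X_t(f)=\mu(p_t*f)$ for $f\ge0$. For $f\in C_c^2$, the process $X_t(f)-\frac12\int_0^tX_s(\Delta f)\,ds$ is a continuous local martingale with bracket
\[
 \int_0^tX_s(f^2)\,ds+\kappa\int_0^t\iint q(x-y)f(x)f(y)X_s(dx)X_s(dy)\,ds.
\]
For finite $\mu$ this extends in the usual way to time-dependent test functions in $C_b^{1,2}$.
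\item[(F2)] If $\mu=\mu_1+\dots+\mu_n$, a process with law $\Pp_\mu$ can be realized as a sum of processes with laws $\Pp_{\mu_1},\dots,\Pp_{\mu_n}$ in a common environment.
\item[(F3)] For $f\in C_c^{\infty,+}$, let $u^f$ and $v^f$ be the mild solutions, with initial value $f$, of
\[
 du=\tfrac12(\Delta u-u^2)\,dt+\sqrt\kappa\,u\,dW,\qquad
 dv=\tfrac12\Delta v\,dt+\sqrt\kappa\,v\,dW .
\]
Then $\E_\mu e^{-X_t(f)}=\E e^{-\mu(u_t^f)}$ and $0\le u^f\le v^f$. By the Feynman--Kac formula, $v_t^f$ is the density of $M_t^{f\,dx}$.
\end{enumerate}

The main result is \cite[Theorem~2.1]{HXX}.

\begin{theorem}[The threshold and its endpoint]\label{thm:main}
The number
\[
 \kappa_c=\sup\{\kappa\ge0:(Z_t^\kappa)_{t\ge0}\text{ is uniformly integrable}\}
\]
lies in $(0,\infty)$, and the following hold for $X_0=m$.
\begin{enumerate}
\item For $0\le\kappa\le\kappa_c$, the law of $X_t$ converges weakly to a law $\pi_\kappa$ satisfying $\int\mu(f)\,\pi_\kappa(d\mu)=m(f)$ for all $f\in C_c^+$. In particular $\pi_\kappa$ is nontrivial.
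\item For $\kappa>\kappa_c$ there is $c=c(\kappa)>0$ with the following property. For each compact $K$ there are a constant $C_{\kappa,K}$ and an almost surely finite random time $T_K$ such that $X_s(K)=0$ for all $s\ge T_K$, and $L_K=\sup(\{s:X_s(K)>0\}\cup\{0\})$ satisfies
\[
 \Pp_m(L_K>t)\le\Pp_m(T_K>t)\le C_{\kappa,K}e^{-ct},\qquad t\ge0 .
\]
\end{enumerate}
\end{theorem}

The argument also yields \cite[Theorem~2.2]{HXX}. Put $b_*=\sup\{\kappa:\sup_t\E[(Z_t^\kappa)^2]<\infty\}$. By \cite[Proposition~1.1]{Lacoin}, the limit $p(\kappa)=\lim_{t\to\infty}t^{-1}\E\log Z_t^\kappa$ exists and is the almost sure limit of $t^{-1}\log Z_t^\kappa$. This fact is used only for the next theorem.

\begin{theorem}[Beyond the second moment]\label{thm:second}
We have $0<b_*<\kappa_c$. For $b_*\le\kappa\le\kappa_c$, weak disorder holds and $\E[(Z_t^\kappa)^2]\to\infty$. Moreover, $p(\kappa)=0$ for $\kappa\le\kappa_c$ and $p(\kappa)<0$ for $\kappa>\kappa_c$. At $\kappa_c$, we have $t^{-1}\log Z_t\to0$ almost surely and $t^{-1}\log\E Z_t^\theta\to0$ for every $\theta\in(0,1)$.
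\end{theorem}

\medskip
\noindent\textbf{Outline of the proof.}
Section~\ref{sec:persistence} shows that weak disorder implies persistence. Section~\ref{sec:decay} defines a \emph{test}, which is an event in finite time that is much more likely under the size-biased law than under $\Pp$. It also constructs a number $b$, later identified with $b_*$, and proves
\[
 \kappa\ne b\text{ and no weak disorder}
 \ \Longrightarrow\ \text{a test exists}
 \ \Longrightarrow\ \E[Z_t^\nu\wedge1]\le Ce^{-ct}
\]
for probability measures $\nu$ on $Q$. Section~\ref{sec:extinction} deduces local extinction from the last bound. Section~\ref{sec:critical} proves weak disorder at $b$ and slightly above it. Since the existence of a test is an open condition in $\kappa$, the weak disorder phase is then a closed interval.

\section{From the linear equation to persistence}\label{sec:persistence}

Fix a nonzero $f\in C_c^{\infty,+}$ and write $F=m(f)$ and $v=v^f$. For $\lambda>0$ put
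\[
 V_t=\int v_t(x)\,dx=\int f(x)Z_t(x)\,dx,\qquad U_t^\lambda=\int u_t^{\lambda f}(x)\,dx\le\lambda V_t .
\]
The Feynman--Kac formula for Brownian bridges and \eqref{eq:replica} give
\begin{equation}\label{eq:v2}
 \E[v_{s+t}(y)^2\mid\cF_s]\le e^{\kappa t}(p_t*v_s)(y)^2 .
\end{equation}
With $s=0$, this bound justifies integrating the mild equations over $\R^d$ by the stochastic Fubini theorem. Thus $V$ and $U_t^\lambda+\frac12\int_0^t\|u_s^{\lambda f}\|_2^2\,ds$ are continuous martingales, and
\[
 d\langle V\rangle_t=\kappa I(v_t)\,dt,\qquad I(v)=\iint q(x-y)v(x)v(y)\,dx\,dy .
\]
In particular $U^\lambda$ is a nonnegative supermartingale and has a limit $U_\infty^\lambda$. The next estimate is a stopped form of \cite[Lemma~3.1]{HXX} and uses the same time delay.

\begin{lemma}\label{lem:energy}
Let $N>F$ and $\tau=\inf\{t:V_t\ge N\}$. Then $C_N:=\E\int_0^\tau\|v_t\|_2^2\,dt<\infty$.
\end{lemma}

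\begin{proof}
For $\kappa=0$ use $\|p_t*f\|_2^2\le C(1+t)^{-d/2}$. For $\kappa>0$ we have $\kappa\E\int_0^\tau I(v_t)\,dt\le N^2$. Since $p_2\le Cq$, \eqref{eq:v2} gives $\E[\|v_{t+1}\|_2^2\mid\cF_t]\le CI(v_t)$. Since $\{t+1<\tau\}\subset\{t<\tau\}\in\cF_t$,
\[
 C_N\le\int_0^1\E\|v_t\|_2^2\,dt+C\,\E\int_0^\tau I(v_t)\,dt<\infty .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:persistence}
If weak disorder holds at $\kappa$, then so does the conclusion of Theorem~\ref{thm:main}\textup{(1)}.
\end{proposition}

\begin{proof}
The laws of $X_t$ are tight because $\E_mX_t=m$. By (F3), $\E_me^{-\lambda X_t(f)}\to\E e^{-U_\infty^\lambda}$. These limits determine all limit points, so the laws converge to some $\pi_\kappa$, as in~\cite{CRZ}. By monotone convergence,
\begin{equation}\label{eq:mean}
 \int\mu(f)\,\pi_\kappa(d\mu)=\lim_{\lambda\downarrow0}\lambda^{-1}\E\bigl[1-e^{-U_\infty^\lambda}\bigr]\le F .
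\end{equation}
Take $N$ and $\tau$ as in Lemma~\ref{lem:energy}. Since $u^{\lambda f}\le\lambda v$, we have $\E U^\lambda_{t\wedge\tau}\ge\lambda F-\lambda^2C_N/2$ and $U^\lambda_{t\wedge\tau}\le\lambda N$. Let $t\to\infty$ and use $1-e^{-y}\ge y-y^2/2$ on $\{\tau=\infty\}$. This gives
\[
 \E\bigl[1-e^{-U_\infty^\lambda}\bigr]\ge\lambda F-\lambda N\Pp(\tau<\infty)-\tfrac12\lambda^2(C_N+N^2).
\]
Hence the limit in \eqref{eq:mean} is at least $F-N\Pp(\tau<\infty)$.

Every $Z_t(x)$ has the law of $Z_t$. By the de la Vall\'ee-Poussin criterion and Jensen's inequality, the averages $V_t/F$ are uniformly integrable. Therefore $N\Pp(\tau<\infty)=\E[V_\infty;\tau<\infty]\to0$ as $N\to\infty$. So the mean measure of $\pi_\kappa$ agrees with $m$ on $C_c^{\infty,+}$, and thus equals $m$.
\end{proof}

We also record the standard monotonicity in $\kappa$.

\begin{lemma}\label{lem:monotone}
Weak disorder at $\kappa'$ implies weak disorder at every $\kappa<\kappa'$.
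\end{lemma}

\begin{proof}
Write $\sqrt{\kappa'}W=\sqrt\kappa W_1+\sqrt{\kappa'-\kappa}\,W_2$ with independent copies $W_1,W_2$ of the environment. Then $Z_t^\kappa(W_1)=\E[Z_t^{\kappa'}(W)\mid W_1]$, and conditional expectation preserves uniform integrability.
\end{proof}

\section{Exponential decay outside weak disorder}\label{sec:decay}

\subsection{The size-biased law}
Under $\tP_x$, let $B$ be a Brownian motion started at $x$, let $\widetilde\cW$ be an independent cylindrical Brownian motion on $\cH$, and set
\begin{equation}\label{eq:spine}
 \cW_t=\widetilde\cW_t+\sqrt\kappa\int_0^te_{B_s}\,ds .
\end{equation}
Let $(\cG_t)$ be the filtration of $(B,W)$. By the Cameron--Martin formula, the law of $(B,W)$ on $\cG_t$ has density $\cE_t(B)$ with respect to $P_x\otimes\Pp$. In particular, functionals of the noise on a bounded time interval are defined almost surely under $\tP_x$. If $\tau$ is a bounded $(\cF_t)$-stopping time and $\Phi\ge0$ is $\cF_\tau\otimes\mathcal B(\R^d)$-measurable, then
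\begin{equation}\label{eq:bias}
 \tE_x\Phi(W,B_\tau)=\E\int\Phi(W,y)\,M_\tau^{\delta_x}(dy).
\end{equation}

Define the shift $\sh_{s,z}W(t,y)=W(s+t,z+y)-W(s,z+y)$. Let $\tau$ be a bounded stopping time and let $\zeta\in\Z^d$ be known at time $\tau$. The strong Markov property and spatial stationarity give two restart properties. Under $\Pp$, the field $\sh_{\tau,\zeta}W$ is a copy of $W$ independent of $\cF_\tau$. Under $\tP_x$ and given $\cG_\tau$, the pair $(B_{\tau+\cdot}-\zeta,\sh_{\tau,\zeta}W)$ has law $\tP_{B_\tau-\zeta}$.

To change the starting point we use a coupling by change of measure, as in~\cite{ATW}.

\begin{lemma}\label{lem:harnack}
If an event $\mathcal A$ is determined by $(W(s,\cdot))_{s\le T}$ and $(B_s)_{1\le s\le T}$, then
\[
 \tP_x(\mathcal A)\ge e^{-d-2\kappa}\,\tP_0(\mathcal A)^2,\qquad x\in Q .
\]
\end{lemma}

\begin{proof}
Under $\tP_0$, put $B'_s=B_s+(1-s)_+x$ and $\widetilde\cW'_t=\widetilde\cW_t+\sqrt\kappa\int_0^t(e_{B_s}-e_{B'_s})\,ds$. Then \eqref{eq:spine} holds with $(B',\widetilde\cW')$ and the same $\cW$, and $B'=B$ from time $1$ on. The pair $(B'-x,\widetilde\cW')$ differs from $(B,\widetilde\cW)$ by an adapted drift that vanishes after time $1$ and has squared norm at most $d+2\kappa$. Girsanov's theorem gives a density $\mathcal D$ under which $(B',W)$ has law $\tP_x$, and $\tE_0\mathcal D^{-1}\le e^{d+2\kappa}$. By the Cauchy--Schwarz inequality,
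\[
 \tP_0(\mathcal A)^2\le\tE_0[\mathcal D\one_{\mathcal A}]\,\tE_0\mathcal D^{-1}\le e^{d+2\kappa}\,\tP_x(\mathcal A).\qedhere
\]
\end{proof}

\subsection{A finite-time test}
Put $c_0=(4\cdot3^de^{8d+1})^{-1}$.

\begin{definition}
A \emph{test at $\kappa$} is an event $A\in\cF_T$, for some $T\ge1$, such that
\begin{equation}\label{eq:test}
 \Pp(A)<c_0(\beta/T)^{d+1},\qquad\text{where }\beta=\inf_{x\in Q}\tP_x(A).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:test}
If a test exists at $\kappa$, there are $c,C>0$ such that, for every probability measure $\nu$ on $Q$,
\begin{equation}\label{eq:decay}
 \E[Z_t^\nu\wedge1]\le Ce^{-ct},\qquad t\ge0 .
\end{equation}
The set of $\kappa$ at which a test exists is open in $[0,\infty)$ and contains all large $\kappa$.
\end{proposition}

\begin{proof}
Call $(j,z)\in\Z_+\times\Z^d$ \emph{good} if $\sh_{jT,z}W\in A$. Let $n\ge1$ and $\ell=\lceil\beta n/2\rceil$. Let $\Omega_n\in\cF_{nT}$ be the event that there are good points $(j_1,y_1),\dots,(j_\ell,y_\ell)$ with
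\[
 0\le j_1<\dots<j_\ell<n,\qquad\sum_{i=1}^\ell|y_i-y_{i-1}|_1\le4dnT,\qquad y_0=0 .
\]
There are $\binom n\ell\le(2e/\beta)^\ell$ choices of times. With $\lambda=\beta/T\le1$, the number of choices of $(y_i)$ is at most
\[
 e^{4dnT\lambda}\Bigl(\sum_{k\in\Z}e^{-\lambda|k|}\Bigr)^{d\ell}\le e^{8d\ell}(3T/\beta)^{d\ell}.
\]
Under $\Pp$, points with distinct times are good independently. By \eqref{eq:test}, $\Pp(\Omega_n)\le2^{-\ell}$.

Under $\tP_x$ with $x\in Q$, define $z_j\in\Z^d$ by $B_{jT}\in Q_{z_j}$. Given $\cG_{jT}$, the point $(j,z_j)$ is good with probability at least $\beta$. By Chernoff's bound, at least $\ell$ of these points with $j<n$ are good, except with probability $e^{-\beta n/8}$. Also
\[
 \tP_x\Bigl(\sum_{j=1}^n|B_{jT}-B_{(j-1)T}|_1>3dnT\Bigr)\le(2e^{T/2})^{dn}e^{-3dnT}\le e^{-n}.
\]
Outside this event, $\sum_{j=1}^n|z_j-z_{j-1}|_1\le4dnT$. Hence $\tP_x(\Omega_n^c)\le e^{-\beta n/8}+e^{-n}$. For $t\ge nT$, \eqref{eq:bias} gives
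\[
 \E[Z_t^\nu\wedge1]\le\Pp(\Omega_n)+\E[Z_t^\nu;\Omega_n^c]=\Pp(\Omega_n)+\int\tP_x(\Omega_n^c)\,\nu(dx).
\]
Taking $n=\lfloor t/T\rfloor$ proves \eqref{eq:decay}.

Next, $\tP_x(A)=\E[Z_T^\kappa(x);A]$. If $G$ is centered Gaussian with variance $T$, then
\[
 \E|Z_T^\kappa(x)-Z_T^{\kappa'}(x)|\le\E\bigl|e^{\sqrt\kappa G-\kappa T/2}-e^{\sqrt{\kappa'}G-\kappa'T/2}\bigr| .
\]
So $\beta$ is continuous in $\kappa$, and \eqref{eq:test} is an open condition. Finally, take $T=1$ and $A=\{W(1,0)\ge\kappa^{1/4}\}$. Under $\tP_x$, $W(1,0)$ is a standard Gaussian variable plus $\sqrt\kappa\int_0^1q(B_s)\,ds$. Therefore $\beta\to1$ and $\Pp(A)\to0$ as $\kappa\to\infty$.
\end{proof}

\subsection{Localization and the construction of a test}
We identify a radial function with its profile in $r=|x|$.

\begin{lemma}\label{lem:psi}
There are $b\in(0,\infty)$ and a positive, radially decreasing $\psi\in C^2(\R^d)$ with $\psi(0)=1$ such that $\Delta\psi+bq\psi=0$ and, as $r\to\infty$,
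\[
 \psi(r)\sim cr^{2-d},\qquad r\psi'(r)/\psi(r)\to2-d .
\]
\end{lemma}

\begin{proof}
The radial solution of $\Delta\psi_\kappa+\kappa q\psi_\kappa=0$ with $\psi_\kappa(0)=1$ is given by
\[
 \psi_\kappa(r)=1-\frac\kappa{d-2}\int_0^r\bigl(1-(s/r)^{d-2}\bigr)sq(s)\psi_\kappa(s)\,ds .
\]
Since $\int_0^\infty sq(s)\,ds<\infty$, the Picard series converges in $C([0,\infty])$, locally uniformly in $\kappa$. So $\kappa\mapsto\min_{[0,\infty]}\psi_\kappa$ is continuous, and it equals $1$ at $\kappa=0$. Moreover,
\begin{equation}\label{eq:flux}
 -\psi_\kappa'(r)=r^{1-d}\phi_\kappa(r),\qquad\phi_\kappa(r)=\kappa\int_0^rs^{d-1}q(s)\psi_\kappa(s)\,ds .
\end{equation}
If $\psi_\kappa>0$, it is nonincreasing, and \eqref{eq:flux} gives $\psi_\kappa(1)\ge\psi_\kappa(1)-\psi_\kappa(2)\ge c_1\kappa\psi_\kappa(1)$ with $c_1>0$ independent of $\kappa$. Hence the minimum has a first zero $b\in(0,\infty)$. Put $\psi=\psi_b\ge0$. By \eqref{eq:flux}, $\psi$ is strictly decreasing, so it is positive on $[0,\infty)$ and $\psi(\infty)=0$. Thus $\psi(r)=\int_r^\infty s^{1-d}\phi_b(s)\,ds$.

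Fix $0<\varepsilon<\alpha-2$. If $\psi=O(r^{-a})$ with $a\ge0$, then $\phi_b=O(1+r^{d-2-a-\varepsilon})$, and so $\psi=O(r^{2-d}+r^{-a-\varepsilon})$. Starting from $a=0$, finitely many steps give $\psi=O(r^{2-d})$. Then $\phi_b(\infty)\in(0,\infty)$, which yields both asymptotics.
\end{proof}

Fix $0<\gamma<(\min\{\alpha,d\}-2)/2$ and put $H(x)=1+(1+|x|^2)^{-\gamma}$. Then $1\le H\le2$ and
\[
 \Delta H=-2\gamma(1+r^2)^{-\gamma-2}\bigl[d+(d-2-2\gamma)r^2\bigr]\le-c(1+r^2)^{-\gamma-1}.
\]
Since $\alpha>2\gamma+2$, for every $\kappa$ we have
\begin{equation}\label{eq:H}
 (\Delta+\kappa q)H\le0\quad\text{outside a ball}.
\end{equation}

\begin{lemma}\label{lem:quadratic}
Let $\kappa\ne b$. There is a bounded continuous function $g$, with $g(x)\to1$ as $|x|\to\infty$, such that for every bounded $(\cF_t)$-stopping time $\tau$,
\begin{equation}\label{eq:quadratic}
 \E\iint g(x-y)M_\tau(dx)M_\tau(dy)\le g(0).
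\end{equation}
If $\kappa<b$, one can take $g\ge1$.
\end{lemma}

\begin{proof}
Put $g=H+\Lambda\psi/(b-\kappa)$. Then $(\Delta+\kappa q)g=(\Delta+\kappa q)H-\Lambda q\psi$. By \eqref{eq:H}, this is nonpositive everywhere if $\Lambda>0$ is large. Let $B,B'$ be independent Brownian motions started at $0$ and independent of $W$. By It\^o's formula, $\cE_t(B)\cE_t(B')g(B_t-B_t')$ has drift
\[
 \cE_t(B)\cE_t(B')\,(\Delta g+\kappa qg)(B_t-B'_t)\le0 .
\]
Its supremum over a bounded time interval is integrable, so it is a supermartingale. Optional stopping and Fubini's theorem give \eqref{eq:quadratic}.
\end{proof}

Because $g$ is close to $1$ at infinity, \eqref{eq:quadratic} says that the second moment at a stopping time can be large only if the mass clusters. We apply this at a hitting time.

\begin{proposition}\label{prop:construct}
If $\kappa\ne b$ and weak disorder fails at $\kappa$, then a test exists at $\kappa$.
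\end{proposition}

\begin{proof}
For $N>1$, let $\tau=\inf\{t:Z_t\ge N\}$. On $\{\tau<\infty\}$, let $\zeta\in\Z^d$ be the first maximizer of $M_\tau(Q_z)$ in a fixed enumeration. Optional stopping gives
\begin{equation}\label{eq:hit}
 0<1-\E Z_\infty\le1-\E[Z_\infty;\tau=\infty]=N\Pp(\tau<\infty)\le1 .
\end{equation}
The function $g$ of Lemma~\ref{lem:quadratic} is bounded and is at least $\frac12$ outside a ball. Hence, with $C$ independent of $N$,
\[
 \iint g(x-y)M_\tau(dx)M_\tau(dy)\ge\tfrac12N^2-CNM_\tau(Q_\zeta)\quad\text{on }\{\tau<\infty\}.
\]
Apply \eqref{eq:quadratic} at $\tau\wedge t$, let $t\to\infty$, and divide by $N$. We obtain
\[
 \tfrac12N\Pp(\tau<\infty)\le C\,\E[M_\tau(Q_\zeta);\tau<\infty]+\frac{\|g\|_\infty}N\bigl(1+\E[Z_\infty^2;\tau=\infty]\bigr).
\]
The last term tends to $0$ as $N\to\infty$, because $N^{-1}Z_\infty^2\one_{\{\tau=\infty\}}\le Z_\infty\min\{Z_\infty/N,1\}$. By Doob's inequality and \eqref{eq:replica}, $\E[M_\tau(Q_\zeta);\tau<1]\le N\Pp(\tau<1)\le e^\kappa/N$. Together with \eqref{eq:hit} and \eqref{eq:bias}, this gives a constant $c_1>0$ such that, for every large $N$, there is $T=T(N)\ge1$ with
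\[
 \tP_0(1\le\tau\le T,\ B_\tau\in Q_\zeta)=\E[M_\tau(Q_\zeta);1\le\tau\le T]\ge c_1 .
\]
By Lemma~\ref{lem:harnack}, with $c_2=e^{-d-2\kappa}c_1^2$ independent of $N$,
\begin{equation}\label{eq:localized}
 \inf_{x\in Q}\tP_x(\tau\le T,\ B_\tau\in Q_\zeta)\ge c_2 .
\end{equation}

Fix a large $N>c_2^{-(d+1)}$. Let $A_0$ be the whole space, and define $A_{k+1}=\{\tau\le T,\ \sh_{\tau,\zeta}W\in A_k\}$. Then $A_k\in\cF_{kT}$. The two restart properties, \eqref{eq:hit} and \eqref{eq:localized} give by induction
\[
 \Pp(A_k)\le N^{-k},\qquad\inf_{x\in Q}\tP_x(A_k)\ge c_2^k .
\]
For large $k$ we have $N^{-k}<c_0(c_2^k/(kT))^{d+1}$, so $A_k$ is a test.
\end{proof}

\section{Exponential decay implies local extinction}\label{sec:extinction}

As in~\cite{MX,CRZ,HXX}, nearby mass dies out and distant mass does not arrive in time. We treat one unit cube at a time and use explicit supersolutions, in the manner of~\cite{DIP}.

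Let $\mu$ be finite. Let $w\ge0$ belong to $C_b^{1,2}([0,T]\times\R^d)$, let $h\ge0$ be a bounded Borel function, and suppose that
\begin{equation}\label{eq:super}
 \partial_sw+\tfrac12\Delta w+h\le\tfrac12w^2 .
\end{equation}
The environmental term in the bracket of (F1) is nonnegative. It\^o's formula therefore shows that
\begin{equation}\label{eq:submart}
 \exp\Bigl\{-X_s(w_s)-\int_0^sX_r(h)\,dr\Bigr\},\quad0\le s\le T,
\end{equation}
is a bounded submartingale under $\Pp_\mu$. Write $m_z$ for the restriction of $m$ to $Q_z$.

\begin{lemma}\label{lem:survival}
If \eqref{eq:decay} holds, then $\Pp_{m_z}(X_t\ne0)\le Ce^{-ct}$ for all $z\in\Z^d$ and $t\ge0$.
\end{lemma}

\begin{proof}
Take $h=0$ and $w_s=2/(t+1+\varepsilon-s)$ on $[0,t+1]$. Comparing \eqref{eq:submart} at times $t$ and $t+1$ and letting $\varepsilon\downarrow0$ gives
\[
 \Pp_{m_z}(X_{t+1}=0)\ge\E_{m_z}e^{-2X_t(1)} .
\]
For $f\in C_c^{\infty,+}$ with $f\le2$, (F3) gives $m_z(u_t^f)\le2\int E_x[\cE_t(B);B_t\in Q_z]\,dx$. The measure $\int P_x\,dx$ and the law of the noise are both invariant under time reversal on $[0,t]$. So the right-hand side has the law of $2Z_t^{m_z}$, which is the law of $2Z_t^{m_0}$. Letting $f\uparrow2$ in (F3), we get
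\[
 \Pp_{m_z}(X_{t+1}\ne0)\le\E\bigl[1-e^{-2Z_t^{m_0}}\bigr]\le2\E[Z_t^{m_0}\wedge1].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hitting}
For each $f\in C_c^+$ there is $C_f$ such that
\[
 \Pp_{m_z}\Bigl(\int_0^{|z|/2}X_s(f)\,ds>0\Bigr)\le C_fe^{-|z|/2},\qquad z\in\Z^d .
\]
\end{lemma}

\begin{proof}
The function $\varphi(y)=(e^{y/6}-1)_+^3$ is $C^2$, convex and nondecreasing, and $\varphi'/\varphi\to\frac12$ at $+\infty$. Hence $\Lambda=1+\sup(6\varphi'^2-4\varphi\varphi')$ is finite. For $\varepsilon>0$, the function $\Phi=\Lambda(\varepsilon+\varphi)^{-2}$ belongs to $C_b^2(\R)$ and satisfies
\[
 \Phi''+2\Phi'=\Lambda\,\frac{6\varphi'^2-2(\varepsilon+\varphi)\varphi''-4(\varepsilon+\varphi)\varphi'}{(\varepsilon+\varphi)^4}\le\Phi^2 .
\]
On $(-\infty,0]$ it equals the constant $\Lambda\varepsilon^{-2}$. Let $f$ be supported in $\{|x|\le r\}$, let $z\ne0$, and put $T=|z|/2$. Then \eqref{eq:super} holds with
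\[
 w_s(x)=\Phi\Bigl(\frac{x\cdot z}{|z|}-r-T+s\Bigr),\qquad h=\tfrac12\Lambda^2\varepsilon^{-4}\one_{\{|x|\le r\}} .
\]
By \eqref{eq:submart}, $\E_{m_z}[1-\exp\{-\int_0^TX_s(h)\,ds\}]\le m_z(w_0)$. For large $|z|$,
\[
 m_z(w_0)\le\Lambda\varphi\bigl(|z|/2-r-\sqrt d\bigr)^{-2}\le C_fe^{-|z|/2}
\]
uniformly in $\varepsilon$. Let $\varepsilon\downarrow0$, and enlarge $C_f$ to cover the remaining $z$.
\end{proof}

\begin{proposition}\label{prop:extinction}
If \eqref{eq:decay} holds, then so does the conclusion of Theorem~\ref{thm:main}\textup{(2)}.
\end{proposition}

\begin{proof}
Choose a nonzero $f\in C_c^{\infty,+}$ with $f\ge1$ on $K$, and set $T_K=\sup\{s:X_s(f)>0\}$. By continuity, $X_s(K)\le X_s(f)=0$ for $s\ge T_K$. Thus $L_K\le T_K$, and
\[
 \{T_K>t\}=\Bigl\{\int_t^\infty X_s(f)\,ds>0\Bigr\}.
\]
Let $a_z(t)$ be the probability of this event under $\Pp_{m_z}$. For finite initial mass the zero measure is absorbing, because $X_s(1)$ is a nonnegative local martingale. So on this event the process either survives until time $t\vee(|z|/2)$ or charges $\{f>0\}$ before time $|z|/2$, and the second case is needed only when $t<|z|/2$. Lemmas~\ref{lem:survival} and~\ref{lem:hitting} give
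\[
 a_z(t)\le C_fe^{-c(t\vee|z|/2)}\le C_fe^{-ct/2}e^{-c|z|/4},
\]
with $c>0$ independent of $f$. Put $\mu_n=m-\sum_{|z|\le n}m_z$. By (F1) and (F2), for $t'>t$ and $\varepsilon>0$,
\[
 \Pp_m\Bigl(\int_t^{t'}X_s(f)\,ds>\varepsilon\Bigr)\le\sum_{z\in\Z^d}a_z(t)+\frac1\varepsilon\int_t^{t'}\mu_n(p_s*f)\,ds .
\]
Let $n\to\infty$, then $\varepsilon\downarrow0$ and $t'\to\infty$. We obtain $\Pp_m(T_K>t)\le C_fe^{-ct/2}$.
\end{proof}

\section{The second-moment threshold and critical persistence}\label{sec:critical}

It remains to treat the value $b$ excluded from Proposition~\ref{prop:construct}. Until the final proofs, $\kappa=b+\delta$ with $0\le\delta\le1$, and constants are uniform in $\delta$.

\subsection{The critical diffusion}
Under $\bP_x$, let $D$ be a Brownian motion with generator $\Delta$ started at $x$, let $\eta$ be an independent standard real Brownian motion, and put
\[
 J_t=\int_0^tq(D_s)\,ds,\qquad\xi_t=\eta_t+\sqrt\kappa J_t .
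\]
The process $e^{bJ_t}\psi(D_t)/\psi(x)$ is a mean-one martingale. Let $\hP_x$ be the law obtained by using it as a density. For a stopping time $\sigma$ and a variable $\Phi\ge0$ known at time $\sigma$,
\begin{equation}\label{eq:doob}
 \bE_x[e^{bJ_\sigma}\psi(D_\sigma)\Phi;\sigma<\infty]=\psi(x)\hE_x[\Phi;\sigma<\infty].
\end{equation}
Under $\hP_x$, $\eta$ is still a Brownian motion independent of $D$. The process $D$ has generator $\mathcal L=\Delta+2\nabla\log\psi\cdot\nabla$ and is reversible for $m_\psi(dy)=\psi(y)^2dy$. Since $\psi'\le0$, we have $\mathcal L|y|^2\le2d$, and hence
\begin{equation}\label{eq:diffusive}
 \hE_x|D_t|^2\le|x|^2+2dt .
\end{equation}
Also $\mathcal Lr^{1/2}=\frac12r^{-3/2}(d-\frac32+2r\psi'/\psi)$, and the bracket tends to $\frac52-d\le-\frac12$. In view of \eqref{eq:H}, we can fix $R\ge1$ such that
\begin{equation}\label{eq:R}
 \mathcal L|y|^{1/2}\le-\tfrac18|y|^{-3/2},\qquad(\Delta+(b+1)q)H(y)\le0\qquad\text{for }|y|\ge R .
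\end{equation}

\begin{lemma}\label{lem:diffusion}
\begin{enumerate}
\item For $|x|\le R$ and $t\ge0$, we have $\hP_x(|D_t|\le R)\ge c(1+t)^{-1/2}$.
\item Let $\varsigma=\inf\{t:|D_t|\le R\}$. For every $y$ there is a random variable $\Xi\ge1$ with $\hP_y(\Xi>\lambda)\le(1+|y|)^{1/2}/\lambda$ for all $\lambda>0$, and
\[
 J_\varsigma\le8\log\Xi,\qquad\varsigma\le8\,\Xi^4\log\Xi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the usual on-diagonal argument~\cite{CG}. Let $\one_L$ be the indicator of $\{|y|\le L\}$, and let $\widehat P_t$ be the semigroup of $D$ under $\hP$, acting on $L^2(m_\psi)$. By Lemma~\ref{lem:psi} and $d\ge3$, we have $m_\psi(\one_L)\le CL$ for $L\ge1$. Take $L^2=2(R^2+2dt)$. By \eqref{eq:diffusive}, $\widehat P_t\one_L\ge\frac12\one_R$. Reversibility and the Cauchy--Schwarz inequality give
\[
 \langle\one_R,\widehat P_{2t}\one_R\rangle=\|\widehat P_t\one_R\|^2\ge\frac{\langle\one_R,\widehat P_t\one_L\rangle^2}{m_\psi(\one_L)}\ge c(1+t)^{-1/2}.
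\]
For $|x|,|y|\le R$, \eqref{eq:doob} gives $\hP_x(D_t\in dy)\ge\psi(R)\bP_x(D_t\in dy)$. This proves the claim for $t\le1$. It also gives $\hP_x(D_1\in dy)\ge c\one_R(y)m_\psi(dy)$, so the claim for $t\ge1$ follows from the Markov property at time $1$.

(2) If $|y|\le R$, take $\Xi=1$. Otherwise, by \eqref{eq:R}, the process
\[
 |D_{t\wedge\varsigma}|^{1/2}\exp\Bigl\{\frac18\int_0^{t\wedge\varsigma}|D_s|^{-2}\,ds\Bigr\}
\]
is a positive supermartingale. Let $\Xi$ be its supremum. The tail bound is the maximal inequality. Up to time $\varsigma$ we have $1\le|D_s|\le\Xi^2$, and $\int_0^\varsigma|D_s|^{-2}ds\le8\log\Xi$. Since $q(y)\le|y|^{-2}$, both bounds follow.
\end{proof}

\subsection{A quadratic statistic}
For $T\ge3$ and $a\ge0$, define the iterated It\^o integral
\[
 \chi_a(\xi)=\frac1{4\sqrt{T\log(1+T)}}\int_a^{a+T}\!\int_a^t\frac{d\xi_r\,d\xi_t}{\sqrt{1+t-r}} .
\]
For the Brownian motion $\eta$, the variable $\chi_a(\eta)$ lies in the second Wiener chaos and has variance at most $\frac1{16}$. So it equals $\sum_i\lambda_i(G_i^2-1)$, with independent standard Gaussian variables $G_i$ and $2\sum_i\lambda_i^2\le\frac1{16}$. Since $\bE e^{\lambda(G_i^2-1)}\le e^{2\lambda^2}$ for $|\lambda|\le\frac14$,
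\begin{equation}\label{eq:chaos}
 \bE e^{\pm\chi_a(\eta)}\le2 .
\end{equation}
For $0\le a<T$, put
\[
 \sigma=\inf\{t\ge a+T:|D_t|\le R\},\qquad n=\Bigl\lceil\frac{\sigma-a}T\Bigr\rceil,\qquad S=\chi_a(\xi)-\log(8n^2).
\]
The first term of $S$ detects the drift of $\xi$ on one block. The second is the cost of specifying the block that follows the next return. The next lemma shows that the gain, of order $\sqrt{\log T}$, exceeds the cost, of order $\log\log T$.

\begin{lemma}\label{lem:onestep}
There are $T\ge3$ and $\theta,\rho,\delta_*\in(0,1)$ such that, for $0\le\delta\le\delta_*$, $|x|\le R$ and $0\le a<T$,
\[
 \bE_x\bigl[e^{\kappa J_\sigma-\theta S}\psi(D_\sigma);\sigma<\infty\bigr]\le\rho\,\psi(x).
\]
\end{lemma}

\begin{proof}
All estimates below are uniform in $x$, $a$ and $\delta\in[0,1]$. The constants $c,C$ do not depend on $T$, while $C_T$ may.

By Lemma~\ref{lem:diffusion}(1) and the Markov property,
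\[
 \hE_x[q(D_r)q(D_t)]\ge cT^{-1/2}(1+t-r)^{-1/2},\qquad0\le r<t\le2T .
\]
Given $D$, every term of $\chi_a(\xi)$ that involves $d\eta$ has mean zero. Therefore
\begin{equation}\label{eq:gain}
 \hE_x\chi_a(\xi)\ge\frac c{T\sqrt{\log T}}\int_0^T\!\int_0^t\frac{dr\,dt}{1+t-r}\ge c\sqrt{\log T}.
\end{equation}

Apply Lemma~\ref{lem:diffusion}(2) to the path after time $a+T$, and put $\Xi'=1\vee(\Xi T^{-1/4})$. By \eqref{eq:diffusive}, $\hP_x(\Xi'>\lambda)\le C/\lambda$. In particular $\sigma<\infty$ almost surely under $\hP_x$, and
\begin{equation}\label{eq:cost}
 n\le2+8\,\Xi'^4\log(\Xi'T^{1/4})\le C\,\Xi'^5\log T,\qquad J_\sigma\le C_T+8\log\Xi' .
\end{equation}
Hence $\hE_xS\ge c\sqrt{\log T}-2\log\log T-C$. Fix $T$ so large that $\hE_xS\ge1$.

Given $D$, the increments of $\xi$ on $[a,a+T]$ are those of $\eta$ plus a Cameron--Martin shift of squared norm at most $\kappa T$. By the Cauchy--Schwarz inequality and \eqref{eq:chaos}, $\hE_xe^{|\chi_a(\xi)|/2}\le2e^{\kappa T/2}$. Together with \eqref{eq:cost}, this gives
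\[
 \hE_xe^{(|S|+J_\sigma)/40}\le C_T .
\]
Let $0<\theta\le\frac1{80}$ and $\delta\le\theta^2$. The inequality $e^y\le1+y+y^2e^{|y|}$ yields
\[
 \hE_xe^{\delta J_\sigma-\theta S}\le1-\theta+C_T\theta^2 .
\]
Choose $\theta$ so small that the right-hand side is some $\rho<1$, set $\delta_*=\theta^2$, and apply \eqref{eq:doob}.
\end{proof}

\subsection{A truncated second moment and the proofs of the theorems}

\begin{theorem}\label{thm:weak}
Weak disorder holds for every $\kappa\in[b,b+\delta_*]$.
\end{theorem}

\begin{proof}
Take $T,\theta,\rho$ from Lemma~\ref{lem:onestep}, and define
\[
 \Gamma(\eta)=\sum_{k\ge0}\ \sum_{0=j_0<j_1<\dots<j_k}\ \prod_{i=0}^{k-1}\frac{e^{\chi_{j_iT}(\eta)}}{8(j_{i+1}-j_i)^2},
\]
where the $j_i$ are integers. The blocks $[jT,(j+1)T]$ carry independent increments, and $2\sum_{n\ge1}(8n^2)^{-1}<\frac12$. So \eqref{eq:chaos} shows that $\Gamma$ has mean at most $2$ under Wiener measure.

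Under $\tP_0$, let $\eta_t=\int_0^t\langle e_{B_s},d\widetilde\cW_s\rangle$, which is a standard Brownian motion given $B$. By \eqref{eq:bias} and Markov's inequality, for $L,N>0$,
\begin{equation}\label{eq:truncate}
 \E[Z_t;Z_t>N]=\tP_0(Z_t>N)\le\frac2L+\frac1N\tE_0[Z_t;\Gamma(\eta)\le L].
\end{equation}
Write $Z_t$ as an average of $\cE_t(B')$ over a second Brownian path $B'$, and put $D=B'-B$. By \eqref{eq:spine}, $\cE_t(B')$ equals $e^{\kappa J_t}$ times the same exponential formed with $\widetilde\cW$. Given $B$ and $B'$, weighting by the latter exponential shifts $\eta$ by $\sqrt\kappa J_{\cdot\wedge t}$. Therefore
\begin{equation}\label{eq:tworeplica}
 \tE_0[Z_t;\Gamma(\eta)\le L]=\bE_0\bigl[e^{\kappa J_t};\Gamma(\eta+\sqrt\kappa J_{\cdot\wedge t})\le L\bigr].
\end{equation}

Set $\sigma_0=0$ and, as long as $\sigma_k<\infty$,
\begin{gather*}
 j_k=\lceil\sigma_k/T\rceil,\qquad\sigma_{k+1}=\inf\{s\ge(j_k+1)T:|D_s|\le R\},\\
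 \Pi_k=\prod_{i=0}^{k-1}\frac{e^{\chi_{j_iT}(\xi)}}{8(j_{i+1}-j_i)^2}.
\end{gather*}
The variable $\Pi_k$ is known at time $\sigma_k$. Restart $(D,\eta)$ at $\sigma_k$ and take $a=j_kT-\sigma_k$. Then $\sigma_{k+1}-\sigma_k$, $j_{k+1}-j_k$ and $\Pi_{k+1}/\Pi_k$ are the variables $\sigma$, $n$ and $e^S$ of Lemma~\ref{lem:onestep}. By induction,
\begin{equation}\label{eq:iterate}
 \bE_0\bigl[e^{\kappa J_{\sigma_k}}\Pi_k^{-\theta}\psi(D_{\sigma_k});\sigma_k<\infty\bigr]\le\rho^k .
\end{equation}

Exactly one $k$ satisfies $\sigma_k\le t<\sigma_{k+1}$. For this $k$, the product $\Pi_k$ is one of the terms of $\Gamma(\eta+\sqrt\kappa J_{\cdot\wedge t})$. So the indicator in \eqref{eq:tworeplica} is at most $(L/\Pi_k)^\theta$. Between $\sigma_k$ and $(j_k+1)T$, the process $J$ grows by at most $2T$. Between $(j_k+1)T$ and $\sigma_{k+1}$, the process $e^{\kappa J_s}H(D_s)$ is a supermartingale by \eqref{eq:R}, and $1\le H\le2$. Thus, on $\{\sigma_k\le t\}$, the conditional mean of $\exp\{\kappa(J_{t\wedge\sigma_{k+1}}-J_{\sigma_k})\}$ given the past at $\sigma_k$ is at most $2e^{2\kappa T}$. Since $\psi(D_{\sigma_k})\ge\psi(R)$, \eqref{eq:iterate} gives
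\[
 \tE_0[Z_t;\Gamma(\eta)\le L]\le\frac{2e^{2\kappa T}}{\psi(R)}\,L^\theta\sum_{k\ge0}\rho^k ,
\]
which does not depend on $t$. Take the supremum over $t$ in \eqref{eq:truncate}, and let $N\to\infty$ and then $L\to\infty$. This proves uniform integrability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal U$ be the set of $\kappa\ge0$ at which weak disorder holds. By Lemma~\ref{lem:monotone} and Theorem~\ref{thm:weak}, it is an interval containing $[0,b+\delta_*]$. If $\kappa\notin\mathcal U$, then $\kappa\ne b$, so a test exists by Proposition~\ref{prop:construct}. Conversely, a test gives $Z_\infty=0$ by \eqref{eq:decay}. Hence the complement of $\mathcal U$ is the set of parameters at which a test exists. By Proposition~\ref{prop:test}, this set is open and nonempty. Therefore
\[
 \mathcal U=[0,\kappa_c],\qquad0<b<\kappa_c<\infty,
\]
and \eqref{eq:decay} holds for every $\kappa>\kappa_c$. Proposition~\ref{prop:persistence} gives (1), and Proposition~\ref{prop:extinction} gives (2).
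\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
For $\kappa<b$, Lemma~\ref{lem:quadratic} gives $\E Z_t^2\le g(0)$. For $\kappa\ge b$, \eqref{eq:replica}, \eqref{eq:doob} and Lemma~\ref{lem:diffusion}(1) give
\[
 \E Z_t^2\ge\bE_0e^{bJ_t}=1+b\int_0^t\hE_0\frac{q(D_s)}{\psi(D_s)}\,ds\ge c\sqrt t .
\]
Thus $b_*=b<\kappa_c$, and the assertions for $\kappa\in[b_*,\kappa_c]$ follow.

For $\kappa\le\kappa_c$ we have $\Pp(Z_\infty>0)>0$. The almost sure limit $p(\kappa)$ of $t^{-1}\log Z_t$ is therefore $0$. Moreover, $\E Z_t^\theta\to\E Z_\infty^\theta>0$ for $\theta\in(0,1)$. For $\kappa>\kappa_c$, \eqref{eq:decay} gives $\Pp(Z_n>e^{-cn/2})\le Ce^{-cn/2}$, so $p(\kappa)\le-c/2$ by the Borel--Cantelli lemma.
\end{proof}

In~\cite{HXX}, $b_*$ is defined as the inverse spectral radius of $\mathsf Tf=(-\Delta)^{-1}(qf)$ on $C_0(\R^d)$. This is the same number. Indeed, $\psi=b\mathsf T\psi$, while for $\kappa<b$ the function $g\ge1$ of Lemma~\ref{lem:quadratic} gives $\sum_{n\ge0}\kappa^n\mathsf T^n1(x)=\bE_xe^{\kappa J_\infty}\le\|g\|_\infty$.

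\end{document}
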